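\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\gh}{\hat\gamma}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\zb}{\bar z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Analytic bootstrap for arbitrary global symmetry at order $\e^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the dimensions and OPE coefficients of all spinning operators quadratic in the fields through $O(\e^4)$, at any fixed point of $N$ scalars with a quartic interaction in $d=4-\e$. The results are closed formulas in the spin. No symmetry is assumed and the fields may have different dimensions. For general spin, this order had been reached only for the $O(N)$ family. The main step is an exact evaluation of the twist-four sum in the crossed channel, using the equation of motion. We also obtain $C_T$ and $C_J$, and work out the fixed point with cubic anisotropy for all $N$.
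\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Scalar theories with quartic interactions have many fixed points in $d=4-\e$, among them the $O(N)$, cubic, tetrahedral and biconical ones. At each of them the product $\phi_i\times\phi_j$ contains towers of bilinears $\phi_i\partial^\ell\phi_j$, whose twist is close to two. The dimensions of the $O(N)$ singlet tower were computed to four loops in \cite{DGM}. The Mellin bootstrap \cite{GKSS} gave access to OPE coefficients as well. With it, Dey, Kaviraj and Sinha \cite{DKS} found the data of the spinning bilinears through $O(\e^3)$ for the $O(N)$ and cubic models. One order higher, infinitely many operators enter the crossed channel, and their calculation stops.

The Lorentzian inversion formula \cite{CH} led to $O(\e^4)$ for the Ising model \cite{AHvL} and the $O(N)$ model \cite{HvL}. Both papers fix the contribution of the degenerate twist-four operators with an ansatz of polylogarithms. For the Ising model, the twist-four data have recently been derived from locality, up to one constant per order, and the twist-two dimensions have reached $O(\e^5)$ \cite{GS,Chen}. Less is known for other symmetries. The data for general spin are available through $O(\e^3)$ \cite{HKS}, and so are $C_T$ and $C_J$ \cite{PS}. Higher orders have been computed for particular operators, namely dimensions up to spin two \cite{multi} and OPE coefficients of scalars \cite{Chen}.

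In this paper we obtain the $O(\e^4)$ data for every spin at every fixed point. We follow the inversion strategy of \cite{AHvL,HvL}, but we calculate the twist-four contribution directly. The equation of motion, used in the spirit of \cite{RT}, and the one-loop dilatation operator together reduce it to a four-point function of free fields. We then treat fields of unequal dimension, for which the bilinears mix. For the $O(N)$ family we recover known results and do not go beyond them.

\medskip
\noindent{\bf Assumptions:}
\begin{enumerate}
\item The theory is a conformal fixed point with a real coupling tensor $\la=O(\e)$ that is a power series in $\e$.
\item The inversion formula holds order by order in $\e$ for spins $\ell\geq1$, as in \cite{AHvL,HvL,HKS}.
\end{enumerate}
We make no ansatz and do not continue the results to spin zero. The inputs from the literature are the three-loop renormalization group functions, the one-loop dilatation operator, and one $O(\e^2)$ coefficient from \cite{DKS}.

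\subsection{Summary of the results}

All entries below hold through $O(\e^4)$. The main result is \eqref{Om}--\eqref{spectrum}.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
quantity & any fixed point & cubic fixed point\\ \hline
twist-four sum, all spins & \eqref{tw4} & Table \ref{tabinv}\\
dimensions of $\phi\partial^\ell\phi$, all $\ell\ge1$ & \eqref{dim} & \eqref{cubX}, \eqref{cubg}, Tables \ref{tabinv}, \ref{tabN3}\\
OPE coefficients, all $\ell\geq1$ & \eqref{spectrum}, \eqref{ope} & \eqref{cubX}, \eqref{cubg}, Tables \ref{tabinv}, \ref{tabN3}\\
central charges & \eqref{CT}, \eqref{CJ} & \eqref{cubCT}\\ \hline
\end{tabular}
\end{center}

Section \ref{setup} sets up the inversion problem and section \ref{eps} solves it. Section \ref{compare} tests the solution, and section \ref{cubic} applies it to cubic anisotropy. The integrals and sums are evaluated in the appendix.

\section{Inversion for general symmetry}\label{setup}

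The interaction is $\frac{16\pi^2}{4!}\la_{ijkl}\phi_i\phi_j\phi_k\phi_l$ for canonical fields. We choose a basis in which $\phi_i$ has dimension $\D_i=1-\e/2+\g_i$, and rescale the fields to have unit two-point functions.

A four-index tensor $M_{ij,mn}$ is regarded as a matrix on $\mathbb R^N\otimes\mathbb R^N$. Let $P$ swap the two factors, and define
\begin{equation}
\Pi_\ell=\tfrac12\big(1+(-1)^\ell P\big),\qquad (XM)_{ij,mn}=M_{nj,mi},\qquad
\gh_{ij,mn}=\tfrac12(\g_i+\g_j)\delta_{im}\delta_{jn}.
\end{equation}
We write $M\circ M'=\frac12(MM'+M'M)$. The following tensors will appear:
\begin{equation}\label{tensors}
Y=X(\la^2),\quad B=X(Y^2),\quad W=X(PY^2),\quad
K_{ij,mn}=\la_{iabc}\la_{jade}\la_{mbdf}\la_{ncef}.
\end{equation}
They commute with $P$, and $K$ is totally symmetric. On tensors invariant under double transpositions of the indices, $X^2=1$ and $XPX=PXP$. Hence $XB=Y^2$ and $X(PB)=PW$. The one-loop fixed point equation is
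\begin{equation}\label{fp}
\e\la=\la^2+2\Pi_0Y+O(\e^3).
\end{equation}
Up to section \ref{unequal} we take all $\g_i$ equal to $\g$, and write $\D_\phi=1-\e/2+\g$.

\subsection{$s$-channel}

The correlator is
\begin{equation}
\av{\phi_i(x_1)\phi_j(x_2)\phi_n(x_3)\phi_m(x_4)}=\frac{\mathcal G_{ij,mn}(z,\zb)}{(x_{12}^2x_{34}^2)^{\D_\phi}},\qquad
\mathcal G=\sum_O C_OC_O^\top\,G_{\tau,\ell}(z,\zb).
\end{equation}
Here $C_O$ is the vector of OPE coefficients $C_{ijO}$, which lies in the image of $\Pi_\ell$, and $\tau$ is the twist. As $z\to0$ the blocks tend to $z^{\tau/2}k_h(\zb)$, with $h=\tau/2+\ell$ and $k_h(x)=x^h{}_2F_1(h,h;2h;x)$. This is the normalization of \cite{DKS}.

\subsection{$t$-channel}

Crossing reads
\begin{equation}\label{cross}
\mathcal G(z,\zb)=\Big[\frac{z\zb}{(1-z)(1-\zb)}\Big]^{\D_\phi}X\mathcal G(1-z,1-\zb).
\end{equation}
Set $y=(1-\zb)/\zb$ and $R(h)=\Gamma(h)^2/\Gamma(2h-1)$. At leading twist the inversion formula \cite{CH} produces the generating function
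\begin{equation}\label{inv}
c(z,h)=2\Pi_\ell R(h)\,\cI\big[\mathcal G|_{z\to0}\big],\qquad
\cI[f]=\frac1{\pi^2}\int_0^\infty dy\,Q_{h-1}(1+2y)\,{\rm dDisc}f ,
\end{equation}
where $Q$ is the Legendre function of the second kind. The factor $2\Pi_\ell$ includes the $u$-channel. If $c=\sum_\alpha v_\alpha v_\alpha^\top z^{\tau_\alpha/2}$, with $v_\alpha$ and $\tau_\alpha$ functions of $h$, then the operators of spin $\ell$ are given by
\begin{equation}\label{jac}
h-\tau_\alpha(h)/2=\ell,\qquad C_OC_O^\top=\frac{v_\alpha v_\alpha^\top}{1-\tau_\alpha'/2}.
\end{equation}
It is convenient to define
\begin{equation}
q=\frac1{h(h-1)},\qquad \av f=\frac2q\int_0^\infty dy\,Q_{h-1}(1+2y)f(y),
\end{equation}
so that $\av1=1$. For $f$ regular at $y=0$,
\begin{equation}\label{basic}
\cI[y^pf]=\frac{\sin^2\pi p}{\pi^2}\,q\av{y^pf},\quad
\cI[f\log^2(1-\zb)]=2q\av f,\quad
\cI[y^p]=\frac{\Gamma(h-p-1)}{\Gamma(-p)^2\,\Gamma(h+p+1)}.
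\end{equation}

\subsection{Disconnected piece}

The identity contributes $\cM(h)z^{\D_\phi}$, with $\cM=2R\,\cI[y^{-\D_\phi}]$. For unequal dimensions $\cM$ is the diagonal matrix of generalized free coefficients,
\begin{equation}\label{M}
\cM_{ij}(h)=\frac{2(\D_i)_k(\D_j)_k}{k!\,(\D_i+\D_j+k-1)_k},\qquad k=h-\tfrac12(\D_i+\D_j).
\end{equation}
We factor it out and write, on the image of $\Pi_\ell$,
\begin{equation}\label{udef}
c=\cM z^{\D_\phi}\big[1+u_0+\tfrac12u_1\log z+\tfrac18u_2\log^2z\big].
\end{equation}

\subsection{Scalar data}\label{scalardata}

The vectors $C_O$ of the scalar bilinears form a basis of the symmetric tensors. Let
\begin{equation}
A=\sum_OC_OC_O^\top,\qquad \cD=A^{-1/2}\Big(\sum_O\D_OC_OC_O^\top\Big)A^{-1/2}.
\end{equation}
Then $C_O=A^{1/2}e_O$, where the $e_O$ are orthonormal and $\cD e_O=\D_Oe_O$. Define
\begin{equation}\label{F}
g=\cD-(2-\e+2\gh),\qquad t=2-\cD=\e-g-2\gh,\qquad F_k=X(g\,t^kg).
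\end{equation}
For an irreducible representation that occurs once, $g$ is just the number $\D_O-2\D_\phi$. In general
\begin{equation}\label{g3}
g=\Pi_0\Big[\la-Y+\tfrac12\la Y-\tfrac92\gh\circ\la+4X(\la Y)-\tfrac12X(\la^3)\Big]\Pi_0+O(\e^4).
\end{equation}
The right side is the symmetric part of the three-loop $\overline{\rm MS}$ mass anomalous dimension \cite{JO}, minus $2\gh$. To see that it equals $g$, note that $\cD$ is conjugate to the $\overline{\rm MS}$ dimension matrix by a matrix of normalized three-point functions. Through second order both matrices are built from $1,\la,\la^2,Y,\gh$, which are symmetric. The conjugation therefore first acts at third order, where it adds commutators of symmetric matrices. These do not change the symmetric part.

We also need
\begin{equation}\label{A}
A=2\big[1-g-\tfrac12g(\e-g)\big]+O(\e^3).
\end{equation}
This follows from a counting argument. The matrix $A$ is the coefficient of the leading power, without logarithms, in the short distance limit of the correlator. Disconnected graphs give exactly $2$. Connected graphs through second order give $\la$, $\e\la$, $\la^2$ and $\Pi_0Y$, with coefficients that do not depend on the model. By \eqref{fp} and \eqref{g3}, we may therefore write $A/2=1+c_1g+c_2g^2+c_3\e g$.

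For the traceless symmetric scalar of the $O(N)$ model, the results of \cite{DKS} are equivalent to
\[
\frac A2=1-g-\frac{N+6}{(N+8)^2}\e^2+O(\e^3),\qquad g=\frac{2\e}{N+8}+O(\e^2).
\]
Matching for all $N$ gives $c_1=-1$ and $c_2=-c_3=\frac12$. Higher orders of $A$ are known \cite{Chen}, but we do not need them.

\section{$\e$-expansion from the crossed channel}\label{eps}

Besides the identity, three sets of operators contribute through $O(\e^4)$. They are the scalar bilinears, the spinning bilinears and the operators of twist four. We show in section \ref{trunc} that there are no others. We use the functions
\begin{equation}\label{funcs}
\begin{gathered}
\beta=\sum_{k\ge0}\frac{(-1)^k}{(h+k)^2},\qquad Z=\sum_{k\ge0}\frac1{(h+k)^3},\\
\cS=(-1)^\ell\beta-\tfrac12\z_2,\qquad s=\psi(h)-\psi(1)+\tfrac12\e\z_2 ,
\end{gathered}
\end{equation}
and the harmonic sums $S_{\pm k}(\ell)=\sum_{r=1}^\ell(\pm1)^r/r^k$. At $h=\ell+1$ we have $\cS=S_{-2}(\ell)$, $\cS'=-\frac32\z_3-2S_{-3}(\ell)$ and $Z=\z_3-S_3(\ell)$.

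\subsection{Scalar exchange}\label{scalar}

Consider one scalar. Put $a=\D_O/2=1-t/2$, $p=g/2$ and $b=a+1-d/2=p+\g$. As $z\to0$, the double series for the scalar block \cite{DO} becomes
\[
-\frac{\Gamma(2a)}{\Gamma(a)^2}\sum_{k\geq0}\frac{(a)_k^2(1-\zb)^{a+k}}{k!\,(a+b)_k}\big[\log z\zb+2\psi(a+k)-2\psi(1)\big].
\]
A Pfaff transformation turns this into
\begin{equation}\label{block}
-\frac{\Gamma(2a)}{\Gamma(a)^2}\,y^a\big[\log z+2\psi(a)-2\psi(1)+\partial_a-\partial_b\big]{}_2F_1(a,b;c;-y)\Big|_{c=a+b}.
\end{equation}
The double discontinuity supplies a factor $p^2$, so we need \eqref{block} through relative order $\e^2$. For $k\geq1$,
\begin{align*}
\frac{(a)_k(b)_k}{(a+b)_k\,k!}&=\frac b{k+b}\big[1+(a-1)bS_2(k)+O(\e^3)\big],\\
\psi(a+k)-\psi(a)-\psi(b+k)+\psi(b)&=-\frac k{b(k+b)}+\frac\e2S_2(k)+O(\e^2).
\end{align*}
Define $f_r=\sum_{k\geq1}(-1)^ky^{k+p}/(k+p)^r$ and $w=\sum_{k\geq1}S_2(k)(-y)^k/k$. Then, up to $O(\e^3)$,
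\begin{equation}
y^p\,{}_2F_1=y^p+bf_1,\qquad
y^p(\partial_a-\partial_b)\,{}_2F_1=-f_1+(p+2\g)f_2+\tfrac14(\e^2-t^2)w .
\end{equation}
The appendix gives
\begin{equation}\label{fav}
\av{f_1}=-(1+p)q\av{y^p},\qquad \av{f_2}=-q\big[1+(1+p)q\big]\av{y^p},\qquad \av w=-2Z .
\end{equation}
Expanding the gamma functions in \eqref{basic}, we find
\begin{equation}
\frac{\Gamma(2a)}{\Gamma(a)^2}\,\frac{\cI[y^p]}{\cI[y^{-\D_\phi}]}=\frac{p^2q\,(1-t)\,e^{ts}}{1-p(1+p)q}+O(\e^5).
\end{equation}
The OPE coefficient \eqref{A} combines with $1-t$ into
\begin{equation}\label{nu}
\nu=\tfrac12A(1-t)=1-\e+2\g+\tfrac12gt+O(\e^3).
\end{equation}
Summing over the scalars gives
\begin{align}
u_1^{\rm sc}&=-q(1-\g q)\,X\big[g^2\nu e^{ts}\big],\label{u1sc}\\
u_0^{\rm sc}&=-\tfrac q2X\Big[g^2\nu e^{ts}\Big(q-2\g q(1+q)-\z_2t-\tfrac12\z_3t^2-\tfrac12(\e^2-t^2)Z\Big)\Big].\label{u0sc}
\end{align}
At leading order $u_1=-qY$ and $u_0=-\frac12q^2Y$. The spinning bilinears therefore satisfy
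\begin{equation}\label{tw2}
\sum_O(\tau_O-2\D_\phi)^2C_OC_O^\top=2\Pi_\ell R(\ell+1)\frac{Y^2}{\ell^2(\ell+1)^2}+O(\e^5).
\end{equation}

\subsection{Twist-four exchange}\label{four}

Let $O$ be a primary of spin $\ell$ and twist $\tau_O=2\D_\phi+2+\delta_O$. We need $\sum_O\delta_O^2C_OC_O^\top$ at order $\e^4$. Place $O$ at infinity with null polarization $\xi$. Conformal symmetry gives
\begin{equation}\label{3pt}
\av{O|\phi_i(x_1)\phi_j(x_2)}=C_{ijO}\,(x_{12}^2)^{(\tau_O-2\D_\phi)/2}(\xi\cdot x_{12})^\ell .
\end{equation}
At leading order the equation of motion is $\Box\phi_i=\frac23E_i$, with $E_i=\la_{iabc}\phi_a\phi_b\phi_c$. Acting with $\Box_1$ on \eqref{3pt}, we obtain
\begin{equation}\label{eom}
4(\ell+2)\,C_{ijO}(\xi\cdot x_{12})^\ell=\tfrac23\av{O|E_i(x_1)\phi_j(x_2)}+O(\e^2).
\end{equation}
The right side is evaluated in the free theory. There $O$ consists of four fields and $\ell$ uncontracted derivatives, so we may put $x_1$ and $x_2$ on a light ray.

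On such operators the one-loop dilatation operator $H$ is a sum over pairs of fields \cite{KWP}, and each pair transforms as
\begin{equation}\label{H}
\phi_a(x_1)\phi_j(x_2)\ \longmapsto\ \la_{ajde}\int_0^1d\alpha\,(\phi_d\phi_e)(x_\alpha),\qquad x_\alpha=x_1-\alpha x_{12}.
\end{equation}
Four free fields have twist $4-2\e$, so $\delta_O$ is an eigenvalue of $H-\e$. By \eqref{fp}, the three pairs inside $E_i$ give $HE_i=\e E_i$. Only the three pairs that involve $\phi_j$ survive in $H-\e$:
\begin{equation}\label{key}
(H-\e)\,E_i(x_1)\phi_j(x_2)=3\int_0^1d\alpha\,\chi_{ia}(x_1)\chi_{ja}(x_\alpha),\qquad \chi_{ia}=\la_{iabc}\phi_b\phi_c .
\end{equation}
Write $\av{O|\chi_{ia}(x_1)\chi_{ja}(x_2)}=\tilde C_{ijO}(\xi\cdot x_{12})^\ell$. The integral over $\alpha$ gives $1/(\ell+1)$. Combining \eqref{eom} and \eqref{key},
\begin{equation}\label{Ctilde}
\delta_OC_O=\frac{\tilde C_O}{2\rho_\ell},\qquad \rho_\ell=(\ell+1)(\ell+2).
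\end{equation}
Some free primaries of twist four become divergences of the broken currents, and should be left out of the sum. They have $\delta_O=0$, so \eqref{key} gives $\tilde C_O=0$ for them. We may therefore sum over all free primaries.

The sum $\sum_O\tilde C_O\tilde C_O^\top$ can be read off from the free correlator $\av{\chi_{ia}\chi_{ja}\chi_{nb}\chi_{mb}}$. Its four-field part consists of the contractions that join the first two operators to the last two. At small $z$ these give
\begin{equation}
z^2\Big[4B\,y^{-2}+4PB\,\zb^2+16K\frac{\zb^2}{1-\zb}\Big].
\end{equation}
The coefficients of $k_{\ell+2}(\zb)$ in $y^{-2}$, $\zb^2$ and $\zb^2/(1-\zb)$ are $R(\ell+2)$ times $\rho_\ell$, $(-1)^\ell\rho_\ell$ and $1+(-1)^\ell$ respectively. Together with \eqref{Ctilde}, this yields
\begin{equation}\label{tw4}
\boxed{\ \sum_O\delta_O^2\,C_OC_O^\top=2\Pi_\ell R(\ell+2)\Big[\frac B{\rho_\ell}+\frac{4K}{\rho_\ell^2}\Big]+O(\e^5).\ }
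\end{equation}
At no point did we have to diagonalize $H$.

\subsection{Sums over spin}

Both \eqref{tw2} and \eqref{tw4} are of order $\e^4$, so four-dimensional blocks suffice. As $z\to0$,
\[
y^{-1}G_{\tau,\ell}(1-z,1-\zb)\to k_{\tau/2+\ell}(1-z)\,k_{\tau/2-1}(1-\zb)-k_{\tau/2+\ell}(1-\zb)\,k_{\tau/2-1}(1-z).
\]
We have $k_0=1$, $k_1(1-\zb)=L\equiv\log(1+y)$ and $k_1(1-z)=\Lambda\equiv-\log z$. Also $R(n+1)k_{n+1}(1-\zb)=2(2n+1)Q_n(1+2/y)$. The sums over spin therefore reduce to
\begin{equation}\label{sigma}
\sigma_k^\pm(y)=\sum_{n\geq1}(\pm1)^n\frac{2(2n+1)}{n^k(n+1)^k}Q_n(1+2/y),
\end{equation}
and to their limits $\bar\sigma_k^\pm=\sigma_k^\pm(1/z)|_{z\to0}$. Here $n=\ell$ at twist two and $n=\ell+1$ at twist four. The two towers contribute $\frac18z\log^2(1-\zb)\,\mathcal T$ to the right side of \eqref{cross}, where
\begin{align}
\mathcal T={}&B(\bar\sigma_2^+-\sigma_2^+)+W(\bar\sigma_2^--\sigma_2^-)+Y^2(\bar\sigma_1^+L-\sigma_1^+\Lambda)-PW(\bar\sigma_1^-L-\sigma_1^-\Lambda)\nonumber\\
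&+4K\big[(\bar\sigma_2^+-\bar\sigma_2^-)L-(\sigma_2^+-\sigma_2^-)\Lambda\big].
\end{align}
By \eqref{basic}, their contribution to the bracket in \eqref{udef} is $\frac q4\av{\mathcal T}$. The averages are listed in Table \ref{tabsig}. From \eqref{fp} we have $B+W=2X(\Pi_0Y^2)=\frac12F_2$. Collecting powers of $\log z$,
\begin{align}
u_2&=q^2Y^2,\nonumber\\
u_1^{\rm tow}&=-\tfrac q4F_2+\tfrac12q^2(1+q)Y^2-q\cS\,(W-4qK),\label{tow}\\
u_0^{\rm tow}&=\tfrac q4\Big[(Z-\z_3-\tfrac q2)F_2+3\z_3(W-4qK)+2(-1)^\ell q\cS\,W+\z_2qY^2\Big].\nonumber
\end{align}
Note that $u_2=u_1^2$ at this order, as is needed for the logarithms to exponentiate. We did not impose this.

\subsection{Fields of unequal dimension}\label{unequal}

The towers start at $O(\e^4)$ and are not affected by differences between the $\g_i$. The identity gives $\cM z^{D/2}$, with $D=2-\e+2\gh$. It remains to treat the scalars.

A scalar $O$ contributes to the component $(ij,mn)$ of $c$ a term
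\begin{equation}
C_{njO}C_{miO}\,(\D_O-\D_n-\D_j)(\D_O-\D_m-\D_i)\,f .
\end{equation}
The two linear factors are the zeros of the double discontinuity \cite{CH}. The function $f$ is analytic in the five dimensions near their free values, and is needed only to first order in the $\g_i$. Double transpositions of the four points preserve both channels, so they leave $f$ invariant. They also permute the four legs transitively. Hence $f$ depends on the $\g_i$ only through their mean $\bar\g=\frac14(\g_i+\g_j+\g_m+\g_n)$, and it equals the function $f(\D_O,\bar\g)$ of section \ref{scalar}. Multiplying the components of $Y$ by $\bar\g$ gives $\gh\circ Y$.

To sum over $O$, use \eqref{A}:
\[
(\D_O-D)C_O=\big(A^{1/2}g+[A^{1/2},D]\big)e_O=\big(A^{1/2}g-\sqrt2\,[g,\gh]+O(\e^4)\big)e_O .
\]
The first term reproduces section \ref{scalar}, with $t=2-\cD$ standing between the two factors of $g$. In particular, the term $2\g$ in \eqref{nu} comes from $t$, and gives $4f\,g\gh g$. The commutator adds
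\[
-2f\,\big[[g,\gh],g\big]=-4f\,\big(g\gh g-\gh\circ g^2\big).
\]
The sum of the two is $4f\,\gh\circ g^2$. So \eqref{u1sc} and \eqref{u0sc} remain valid, provided that the $F_k$ are ordered as in \eqref{F} and every explicit $\g Y$ is read as $\gh\circ Y$. Equation \eqref{tw2} holds with $2\D_\phi$ replaced by $D$. The prefactor in \eqref{udef} becomes a factor $\cM^{1/2}z^{D/4}$ on each side of the bracket.

\subsection{Solution for all spins}

Define
\begin{equation}\label{Phi}
\Phi=(1-\e)\big(F_0+sF_1+\tfrac12s^2F_2\big)+\tfrac12\e F_1-\tfrac14F_2 ,
\end{equation}
so that $X[g^2\nu e^{ts}]=\Phi-\frac14F_2+2\gh\circ Y+O(\e^5)$. Add \eqref{u1sc}, \eqref{u0sc} and \eqref{tow}, and set $U=u_0$ and $\Omega=u_1-u_0\circ u_1$. The result is
\begin{equation}\label{cfinal}
c=\cM^{1/2}(1+U)^{1/2}\,z^{(D+\Omega)/2}\,(1+U)^{1/2}\cM^{1/2}+O(\e^5),
\end{equation}
where
\begin{align}
\Omega(h)={}&-q\Phi-q(2-q)\,\gh\circ Y+\tfrac12q^2Y^2-q\cS\,(W-4qK),\label{Om}\\
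U(h)={}&-\tfrac12q^2\Phi+q^3\,\gh\circ Y+\tfrac12\z_2q\big(\partial_s\Phi+\tfrac12qY^2\big)\nonumber\\
&+\tfrac q4\Big[\e^2ZY+3\z_3(W-4qK)+2(-1)^\ell q\cS\,W\Big].\label{U}
\end{align}
By \eqref{jac}, the bilinears of spin $\ell\geq1$ correspond to the solutions $(h,e)$, with $e=\Pi_\ell e$, of
\begin{equation}\label{spectrum}
\boxed{\begin{gathered}
\big[D+\Omega(h)\big]e=2(h-\ell)\,e,\qquad e^\top\big(1-\tfrac12\Omega'(h)\big)e=1,\\
\D_O=2h-\ell,\qquad C_O=\cM^{1/2}(1+U)^{1/2}e .
\end{gathered}}
\end{equation}
This determines the dimensions and the matrices $\sum_OC_OC_O^\top\D_O^k$ through $O(\e^4)$. When several operators share all quantum numbers, their individual eigenvectors are determined to lower order, as always in degenerate perturbation theory.

We now expand around $h_0=\ell+1-\e/2$. From here on $q=1/[\ell(\ell+1)]$, $q_0=1/[h_0(h_0-1)]$ and $S_k=S_k(\ell)$, and $\Phi$ is evaluated at $s=S_1+\frac12\e S_2$. Write $\D_O=d-2+\ell+\g_\ell$, so that $h=h_0+\g_\ell/2$. At leading order $\Omega'=(2\ell+1)q^2Y$. The anomalous dimensions are then the eigenvalues of
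\begin{equation}\label{dim}
\boxed{\ \g_\ell=2\gh-q_0\Phi-\frac{2(\ell-1)}{\ell^2(\ell+1)}\,\gh\circ Y+\frac{\ell^2-\ell-1}{2\ell^3(\ell+1)^3}\,Y^2-qS_{-2}\,(W-4qK)+O(\e^5)\ }
\end{equation}
on the image of $\Pi_\ell$.

Suppose next that all $\g_i$ are equal, and consider an irreducible representation that occurs once in this image. Every matrix acts on it as a number. The squared OPE coefficient is $a_\ell=\cM(1+U)/(1-\Omega'/2)$, and its free value is $a_\ell^{\rm free}=2(1-\e/2)_\ell^2/[\ell!\,(\ell+1-\e)_\ell]$. To expand, we use $\tilde S_k=S_k(2\ell)$ and
\[
\psi(n+1+x)=\psi(1)+S_1(n)+x\big(\z_2-S_2(n)\big)-x^2\big(\z_3-S_3(n)\big)+O(x^3).
\]
All terms with $\z_2$ cancel, and we obtain
\begin{align}
\log\frac{a_\ell}{a_\ell^{\rm free}}={}&\g_\ell\sum_{k=1}^3\e^{k-1}(S_k-\tilde S_k)+\g\big(2S_1+\e S_2+\tfrac12\e^2S_3\big)+\tfrac12\tilde S_2\g_\ell^2-\tfrac14S_2\g_\ell(\g_\ell+4\g)\nonumber\\
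&+\frac{q_0\Phi}{h_0}+\frac{q_0}2\partial_s\Phi\,\big[S_2+\e(S_3-\z_3)\big]+(\ell-1)q^2Y\Big[2\g-\frac{2\ell+1}{2\ell+2}\,qY\Big]\label{ope}\\
&+q\big(S_{-3}+\tfrac32\z_3\big)(W-4qK)+\frac{q^2}2S_{-2}\big[(2\ell+1)(W-8qK)+(-1)^\ell W\big]+O(\e^5).\nonumber
\end{align}

\subsection{Central charges}

Let the fields form an irreducible representation. The Ward identity gives
\[
\frac{C_T}{NC_{T,\rm scalar}}=\Big(\frac{\D_\phi}{1-\e/2}\Big)^2\frac{a_2^{\rm free}}{a_2}
\]
in the singlet sector. On the singlet, $XM$ acts as $\tr M/N$, and $W=K=\kappa\equiv K_{ii,jj}/N$.

Put $b_k=\tr\la^k/N$. Contracting the two-loop fixed point equation with $\la$, and \eqref{fp} with $\la^3$, gives $b_3=\frac13\e b_2+2\kappa-16\g^2$ and $b_4=\e b_3-2\kappa$ through $O(\e^4)$. We also have $\g=b_2/12-b_3/16+O(\e^4)$ \cite{JO}. From \eqref{g3}, to next-to-leading order, $\tr g^2/N=b_2-2b_3$ and $\tr g^3/N=b_3-3\kappa$. It follows that $Y=12\g+O(\e^3)$ and
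\[
F_1=8\e\g-6\e^2\g-8\g^2+\kappa,\qquad F_2=8\e^2\g-2\kappa,\qquad q_0\Phi=2\g-\tfrac53\g^2+\tfrac1{24}\kappa .
\]
The last relation is \eqref{dim} with $\g_2=0$. Substituting into \eqref{ope},
\begin{align}
\frac{C_T}{C_{T,\rm scalar}}={}&N-\Big[\frac53+\frac{43}{36}\e+\Big(\frac{419}{432}-\frac{2\z_3}3\Big)\e^2\Big]\sum_i\g_i\nonumber\\
&+\frac53\sum_i\g_i^2+\Big(\frac{17}{72}-\frac{\z_3}{12}\Big)K_{ii,jj}+O(\e^5).\label{CT}
\end{align}
This also holds for reducible fields. Indeed, $C_T$ is a sum of connected vacuum graphs with model-independent coefficients. The fixed point equation reduces these graphs to the five corrections in \eqref{CT}, which are already linearly independent for the $O(N)$ model. This counting, due to Osborn, is used at $O(\e^3)$ in \cite{DKS}. Combined with \cite{HvL}, it gives a second derivation of \eqref{CT}.

For a conserved current whose representation occurs once, $C_J/C_{J,\rm free}=a_1^{\rm free}/a_1$. Setting $\g_1=0$ in \eqref{dim} gives $Y=4\g+O(\e^3)$ and $q_0\Phi=2\g-\g^2+W/2$. Then \eqref{ope} gives
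\begin{equation}\label{CJ}
\frac{C_J}{C_{J,\rm free}}=1-\Big(3+\frac{5\e}4+\frac{9\e^2}{16}\Big)\g+5\g^2-\frac{4+(3-4\z_3)\e}{16}F_1-\frac{F_2}4+\frac{2-3\z_3}4W+O(\e^5).
\end{equation}

\subsection{Absence of other contributions}\label{trunc}

An operator of twist $2\D_\phi+2n+\delta$ enters the double discontinuity with a factor $\delta^2C_OC_O^\top$. Every operator in $\phi\times\phi$ other than the identity has this form, with $n\geq0$ and $\delta=O(\e)$. The cases $n=0$ and $n=1$ were treated above.

For $n\geq2$, apply $\Box_1\Box_2$ to \eqref{3pt}. At leading order this multiplies $C_O$ by
\[
16\,n(n-1)(n+\ell)(n+\ell+1)\neq0 .
\]
By the equation of motion the result is $O(\e^2)$. Hence $C_O=O(\e^2)$, and these operators first contribute at $O(\e^6)$.

\section{Comparison with known results}\label{compare}

For the $O(N)$ model, $\la_{ijkl}=r(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ and $\e=(N+8)r-3(3N+14)r^2+O(r^3)$. Label the singlet, traceless symmetric and antisymmetric sectors by $S,T,A$. Equations \eqref{g3} and \eqref{tensors} give
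\begin{gather*}
g_S=(N+2)\big[r-3r^2+\tfrac18(31N+230)r^3\big],\\
g_T=2r-(N+6)r^2-\tfrac14(2N^2-47N-230)r^3,\\
W_S=K_S=(N+2)(5N+22)r^4,\qquad W_A=(4-N^2)r^4 .
\end{gather*}
Conservation of the stress tensor and conservation of the current are two separate conditions on \eqref{dim}. Each of them gives
\begin{equation}
\g=(N+2)\Big[\frac{r^2}4-\frac{N+8}{16}r^3-\frac{5(N^2-18N-100)}{64}r^4\Big],
\end{equation}
which is the known four-loop result \cite{KSF}. Its last term was not an input.

The $\e^4$ coefficient of $C_T/(NC_{T,\rm scalar})$ from \eqref{CT} is $N+2$ times
\[
-\frac{65N^4+5998N^3+309036N^2+2396800N+5440832}{1728(N+8)^6}+\frac{2N^3+43N^2+922N+3488}{12(N+8)^5}\z_3 .
\]
The $\e^4$ coefficient of \eqref{CJ} is $N+2$ times
\[
\frac{11N^4+246N^3-13124N^2-126976N-310976}{64(N+8)^6}+\frac{7N^2+442N+1792}{4(N+8)^5}\z_3 .
\]
Both agree with \cite{HvL}. Finally, for the singlet at $\ell=0$, the sum \eqref{tw4} equals $(N+2)\e^4/[2(N+8)^2]$. This matches the data of $(\phi_i\phi_i)^2$ in \cite{HvL}.

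\section{Cubic anisotropy}\label{cubic}

Let $x=\e/(3N)$. At leading order the cubic fixed point is
\begin{equation}
\la_{ijkl}=x\big[\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+(N-4)\delta_{ijkl}\big],
\end{equation}
where $\delta_{ijkl}=1$ if all four indices agree and is zero otherwise. We use the labels of \cite{DKS}. The sectors with even spin are the singlet $S$, the diagonal traceless tensor $V$ and the off-diagonal symmetric tensor $T$. The antisymmetric tensor $A$ has odd spin.

The map $X$ exchanges $\delta_{im}\delta_{jn}$ with $\delta_{ij}\delta_{mn}$, and fixes $P$ and $\delta_{ijmn}$. On the eigenvalues $(M_S,M_V,M_T,M_A)$ of an invariant tensor, it therefore acts as
\begin{equation}\label{cubX}
X=\frac1{2N}\begin{pmatrix}
2&2(N-1)&N(N-1)&N(N-1)\\
2&2(N-1)&-N&-N\\
2&-2&N&-N\\
2&-2&-N&N\end{pmatrix}.
\end{equation}
This gives $Y$ and $W$. Contracting the four couplings in \eqref{tensors} gives
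\[
K_{ij,kl}=x^4\big[(2N^2+5N-10)(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+(N-4)(N^3+4N-8)\delta_{ijkl}\big].
\]
The eigenvalues are collected in Table \ref{tabinv}.

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
&$Y/x^2$&$W/x^4$&$K/x^4$\\ \hline
$S$&$(N-1)(N+2)$&$(N-1)^2(N^2+12)$&$(N-1)^2(N^2+12)$\\
$V$&$(N-2)(N+1)$&$(N-2)(N^3+N-6)$&$(N-2)(N^3-2N^2+4N-6)$\\
$T$&$3N-2$&$13N^2-24N+12$&$4N^2+10N-20$\\
$A$&$3(N-2)$&$-(N-2)(5N-14)$&$0$\\ \hline
\end{tabular}
\caption{Eigenvalues at leading order. The remaining tensor is $B=X(Y^2)$.}\label{tabinv}
\end{table}

Inserting the three-loop fixed point \cite{KSF} into \eqref{g3}, we have $g_A=0$ and
\begin{align}
\frac{g_S}{N-1}={}&2x-\frac{11N^2-160N+212}{9N}x^2+\frac{4\z_3(N^3-9N^2-8N+28)}Nx^3\nonumber\\
&-\frac{316N^4+6923N^3-64938N^2+142160N-89888}{162N^2}x^3,\nonumber\\
\frac{g_V}{N-2}={}&x+\frac{8N^2+80N-106}{9N}x^2-\frac{4\z_3(N^3+6N^2+4N-14)}Nx^3\nonumber\\
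&+\frac{305N^4+1393N^3+53490N^2-142160N+89888}{324N^2}x^3,\label{cubg}\\
g_T={}&2x-\frac{65N^2-268N+212}{9N}x^2+\frac{8\z_3(2N^3-6N^2-7N+14)}Nx^3\nonumber\\
&-\frac{262N^4+26255N^3-126282N^2+187952N-89888}{162N^2}x^3 .\nonumber
\end{align}
The $F_k$ are obtained by applying \eqref{cubX} to the vector with entries $g_R^2(\e-g_R-2\g)^k$. Equations \eqref{dim} and \eqref{ope} then give all four towers in closed form in $N$ and $\ell$.

\subsection{Solutions}

Conservation of the stress tensor gives
\begin{align}
\frac{\g}{N-1}={}&\frac{N+2}{108N^2}\e^2+\frac{109N^3-222N^2+1728N-1696}{11664N^4}\e^3-\frac{2\z_3(N^4-4N^3+16N^2+6N-28)}{243N^5}\e^4\nonumber\\
&+\frac{7217N^5+28832N^4-507952N^3+2292328N^2-3566912N+1797760}{1259712N^6}\e^4 .
\end{align}
The $\e^4$ term agrees with the diagrammatic result \cite{KSF} for all $N$.

A second test comes from the broken current, $\ell=1$ in sector $A$. Near $N=4$, the leading terms of \eqref{dim} at each order in $x$ are
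\[
\g_1=\tfrac16(N-4)^2x^2+8(N-4)x^3+96x^4+\dots .
\]
This vanishes through $O(\e^4)$ at $N=4-2\e+O(\e^2)$. That is the value at which the cubic and $O(N)$ fixed points meet and the current is conserved.

The central charge follows from \eqref{CT}:
\begin{align}
\frac{C_T}{NC_{T,\rm scalar}}={}&1-\frac{5(N-1)(N+2)}{324N^2}\e^2-\frac{(N-1)(233N^3-84N^2+2160N-2120)}{8748N^4}\e^3\nonumber\\
&-\frac{N-1}{3779136N^6}\big(100651N^5+135520N^4-2003216N^3+10939640N^2\nonumber\\
&\hspace{3.2cm}-17834560N+8988800\big)\e^4\nonumber\\
&+\frac{(N-1)(55N^4-121N^3+604N^2+276N-1120)}{2916N^5}\z_3\,\e^4 .\label{cubCT}
\end{align}
It takes the free value at $N=1$. At $N=2$ and as $N\to\infty$ it takes the Ising value of \cite{AHvL}.

Table \ref{tabN3} evaluates \eqref{dim} and \eqref{ope} at $N=3$, the case relevant to cubic magnets. The $\e^2$ and $\e^3$ terms of the OPE coefficients agree with the tables of \cite{DKS}.

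\begin{table}[ht]\centering
\begin{tabular}{|c|rrr|rrr|}\hline
&\multicolumn{3}{c|}{$\g_\ell$}&\multicolumn{3}{c|}{$a_\ell/a_\ell^{\rm free}-1$}\\
sector, $\ell$&$\e^2$&$\e^3$&$\e^4$&$\e^2$&$\e^3$&$\e^4$\\ \hline
$A,1$&0.002058&$-0.002513$&$-0.000480$&0.028807&0.046183&0.007543\\
$S,2$&0&0&0&0.037723&0.056985&0.011149\\
$V,2$&0.012346&0.007557&$-0.005459$&0.026406&0.041227&0.009538\\
$T,2$&0.006173&0.007551&0.000461&0.032064&0.045505&0.004563\\
$A,3$&0.017490&0.015683&$-0.005590$&0.027709&0.038107&0.004305\\
$S,4$&0.014403&0.011920&$-0.006603$&0.034962&0.049110&0.008439\\
$V,4$&0.018107&0.015158&$-0.007623$&0.031871&0.043899&0.006694\\
$T,4$&0.016255&0.014711&$-0.005784$&0.033417&0.045478&0.005591\\ \hline
\end{tabular}
\caption{Series coefficients at the cubic fixed point with $N=3$.}\label{tabN3}
\end{table}

\section{Discussion}

Through $O(\e^4)$, the spinning bilinears of any multiscalar fixed point are determined by the dimension matrices of $\phi$ and $\phi^2$ and by the tensors $Y$, $W$ and $K$. For a given model, only index contractions remain to be done. Several questions are left open.

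\begin{itemize}
\item By section \ref{trunc}, no new tower enters at $O(\e^5)$. The missing ingredient is the first correction to \eqref{tw4}, which is known for the Ising model up to a constant \cite{GS}.
\item We have not resummed the series. It would be useful to compare resummed cubic and $O(3)$ data in $d=3$, where the two fixed points lie close together.
\item The simplification \eqref{key} uses the fact that the equation of motion is an eigenvector of the one-loop dilatation operator. The same step may be useful in Yukawa theories.
\end{itemize}

\appendix
\section{Essential formulas}

\subsection{Inversion integrals}

Let $\cC=\partial_y\,y(1+y)\partial_y$. The function $Q_{h-1}(1+2y)$ is an eigenfunction of $\cC$ with eigenvalue $1/q$, and behaves as $-\frac12\log y$ at the origin. Integrating by parts twice,
\begin{equation}\label{parts}
\av f=f(0)+q\av{\cC f}.
\end{equation}
Two integrals are needed as a starting point. They follow from the recurrences
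\[
(1+y)\partial_y(Q_h-Q_{h-1})=h(Q_h+Q_{h-1}),\qquad y\partial_y(Q_h+Q_{h-1})=h(Q_h-Q_{h-1}),
\]
and from $Q_{h-1}-Q_h\to1/h$ at $y=0$. These give
\[
\int_0^\infty\frac{Q_{h-1}+Q_h}{1+y}\,dy=\frac1{h^2},\qquad \int_0^\infty(Q_{h-1}-Q_h)\frac Ly\,dy=\frac1{h^3}.
\]
The separate integrals vanish at large $h$. Summing over shifts of $h$ therefore gives
\begin{equation}
\av{1/(1+y)}=2\beta/q,\qquad\av{L/y}=2Z/q .
\end{equation}
Define $L_k=-{\rm Li}_k(-y)$ and $L_{1,2}=\frac12\int_0^yL^2\,dy/y$. Direct differentiation gives
\begin{gather*}
\cC f_1=-(1+p)y^p,\qquad\cC f_2=f_1-y^p,\qquad\cC w=-L/y,\qquad\cC L=1,\qquad\cC L_2=1+L,\\
\cC(\tfrac12L^2)=L+\frac y{1+y},\qquad\cC L_3=L_2+L+\frac Ly,\qquad\cC L_{1,2}=L+\tfrac12L^2 .
\end{gather*}
With \eqref{parts}, these relations give \eqref{fav} and
\begin{gather*}
\av L=q,\qquad\av{L_2}=q+q^2,\qquad\av{\tfrac12L^2}=q+q^2-2\beta,\\
\av{L_3}=2q^2+q^3+2Z,\qquad\av{L_{1,2}}=2q^2+q^3-2q\beta .
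\end{gather*}

\subsection{Spin sums}

Heine's formula $\sum_{n\geq0}(2n+1)Q_n(x)(\pm1)^n=1/(x\mp1)$ gives $\sigma_0^+=y-L$ and $\sigma_0^-=y/(1+y)-L$. Legendre's equation gives
\[
y^2\partial_y\big[(1+y)\partial_y\sigma_{k+1}^\pm\big]=\sigma_k^\pm .
\]
This has a unique solution that is $O(y^2)$ at the origin. The solutions are listed in Table \ref{tabsig}. Their limits at $y=1/z\to\infty$ follow from
\[
L_2\to\tfrac12\Lambda^2+\z_2,\qquad L_3\to\tfrac16\Lambda^3+\z_2\Lambda,\qquad L_{1,2}\to\tfrac16\Lambda^3+\z_3,\qquad w\to-2\z_3 .
\]

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
&$\sigma(y)$&$\bar\sigma$&$\av\sigma$\\ \hline
$\sigma_1^+$&$L_2-L$&$\frac12\Lambda^2-\Lambda+\z_2$&$q^2$\\
$\sigma_1^-$&$L_2-\frac12L^2-L$&$\z_2-\Lambda$&$2\beta-q$\\
$\sigma_2^+$&$L+w$&$\Lambda-2\z_3$&$q-2Z$\\
$\sigma_2^-$&$L-L_3+L_{1,2}$&$(1-\z_2)\Lambda+\z_3$&$q-2Z-2q\beta$\\ \hline
\end{tabular}
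\caption{The sums \eqref{sigma}, their limits and their averages. Here $q=1/[h(h-1)]$.}\label{tabsig}
\end{table}

\end{document}
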